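\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=2.4cm,right=2.4cm,top=2.8cm,bottom=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\laa}{\mathfrak{a}}
\newcommand{\lag}{\mathfrak{g}}
\newcommand{\lah}{\mathfrak{h}}
\newcommand{\lak}{\mathfrak{k}}
\newcommand{\lal}{\mathfrak{l}}
\newcommand{\lam}{\mathfrak{m}}
\newcommand{\lap}{\mathfrak{p}}
\newcommand{\lat}{\mathfrak{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\aR}{\laa_{\R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
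\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\ssslash}{{/\!\!/\!\!/}}
\newcommand{\dslash}{{/\!\!/}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Imag}{Im}

\title{The asymptotic cones of hyperk\"ahler slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A reductive subgroup $H$ of a complex semisimple group $G$ and a Slodowy slice in $\lag$ determine a complete hyperk\"ahler manifold, namely Bielawski's hyperk\"ahler slice in $T^*(G/H)$. Kronheimer's metric on $T^*G$ and the centred monopole metrics are special cases. We determine the large-scale geometry of all of these manifolds.

Every connected component of a slice has a unique tangent cone at infinity. We describe this cone in terms of the Cartan space of $G/H$, Knop's little Weyl group, and hyperk\"ahler reductions of nilpotent orbits. We also find the exact asymptotics of the volume of large balls: the growth exponent is the real dimension of the slice minus the rank of $G/H$. The proof combines Donaldson's variational form of Nahm's equations, results of Knop and Losev on invariant moment maps, and Savin's small perturbation theorem.
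\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Context}
Let $K$ be a compact connected semisimple Lie group with complexification $G$. Kronheimer \cite{KrT} used Nahm's equations on an interval to construct a complete hyperk\"ahler metric on $T^*G$. Dancer and Swann \cite{DS} obtained from it such a metric on $T^*(G/H)$ for every reductive subgroup $H\subseteq G$. Allowing the solutions to have a pole at one end leads to Bielawski's \textit{hyperk\"ahler slices} \cite{Bi}, one for each Slodowy slice $S\subseteq\lag$. These form a large supply of complete Ricci-flat manifolds. They include $T^*(G/H)$ itself, the universal centralizers, and, up to finite covers, the moduli spaces of centred $\mathrm{SU}(2)$-monopoles.

Crooks and van Pruijssen \cite{CvP} brought spherical geometry to bear on these manifolds. They proved that the regular slice in $T^*(G/H)$ is non-empty exactly when $(G,H)$ is \textit{$\laa$-regular}, meaning that the Cartan space of $G/H$ contains a regular element. Benoist and Kobayashi \cite{BK} later gave a numerical form of this condition. Both results concern only the underlying algebraic variety, and they leave open what the metric looks like.

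The basic large-scale invariants of a complete Ricci-flat manifold are its volume growth and its \textit{tangent cones at infinity}. The latter are the pointed Gromov--Hausdorff limits of its rescalings by sequences of factors tending to zero, and in general they may depend on the sequence. The theory of Donaldson and Sun \cite{DoS} addresses them for K\"ahler metrics of maximal volume growth, but slices are collapsed at infinity.

What is known about the asymptotics of Nahm moduli spaces on an interval concerns particular families. Low-dimensional cases are worked out in \cite{AH,Da}. Bielawski \cite{Bi2,Bi3} found asymptotic models for monopole metrics in the region where the monopoles are far apart, and clusters of $\mathrm{SU}(2)$-monopoles are treated in \cite{KS,FKS}. Bielawski, Borchard, and Cherkis \cite{BBC} discuss a generic asymptotic region and the volume growth of certain bow moduli spaces. Bielawski and Foscolo \cite{BF} propose asymptotic models for Coulomb branches. For finite-dimensional quotients, there is the work of Dimakis and Rochon on quiver varieties \cite{DR} and of Rochon on toric metrics and their Taub--NUT deformations \cite{Ro}. To our knowledge, the tangent cone of Kronheimer's metric on $T^*G$ has not been determined for general $G$.

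\subsection{Description of results}
Set $X:=G/H$. Let $\laa$ be its Cartan space, $\aR$ the compact real form of $\laa$, $W_X$ its little Weyl group, and $r:=\dim\laa$ its rank. Two hyperk\"ahler manifolds enter the answer, both built from Kronheimer's metrics on nilpotent orbits. The first, $\cR$, is a dense open part of the hyperk\"ahler quotient of the nilpotent cone by a maximal compact subgroup of $H$. Its quaternionic dimension is the complexity of $X$. The second, $\cS$, is a finite cover of $S\cap\cO$, where $\cO$ is the Richardson orbit attached to the centralizer of $\laa$.

Let $Y\subseteq T^*X$ be any non-empty hyperk\"ahler slice, of real dimension $4n$. We prove that the components of $Y$ have unique tangent cones at infinity, and that these are the components of
\begin{equation}\label{eq:cone}
\cC:=\Big(\big((\aR\otimes\R^3)\times\overline{\cS}\big)/W_X\Big)\times\overline{\cR}.
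\end{equation}
Here and throughout, a bar denotes metric completion. We also prove that
\begin{equation}\label{eq:growth}
\vol B(o,R)\sim v\,R^{\,4n-r}\qquad(R\to\infty)
\end{equation}
for every $o\in Y$, and we identify the constant $v>0$ (Theorem \ref{thm:main}). Away from a subset of codimension at least two, the collapse is that of a bundle of $r$-dimensional tori (Proposition \ref{prop:fibration}). There is no restriction on $G$, $H$, or $S$. Some consequences are as follows.
\begin{itemize}
\item Kronheimer's metric on $T^*G$ has tangent cone $\overline{\cO}_{\mathrm{reg}}\times\overline{\cO}_{\mathrm{reg}}\times(\lat_\R\otimes\R^3)/W$, where $\cO_{\mathrm{reg}}$ is the regular nilpotent orbit. Its volume growth has order $4\dim K-\rk K$ (Example \ref{ex:TG}).
\item If $(G,H)$ is $\laa$-regular, then $H$ is spherical if and only if the regular slice has volume growth of order $3n$ (Corollary \ref{cor:regular}).
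\item For the $\laa$-regular spherical pairs classified in \cite{CvP}, the regular slice has tangent cone $(\aR\otimes\R^3)/W_X$. The metric therefore determines the little Weyl group (Corollary \ref{cor:regular}).
\end{itemize}

Shrinking the metric amounts to lengthening the interval. On a long interval, a solution of bounded energy consists of a nilpotent boundary layer at each end and a long, nearly abelian middle part. These account for the three factors in \eqref{eq:cone}. We make this precise at the level of K\"ahler potentials, using the variational form of Nahm's equations due to Donaldson \cite{Do}. The holonomy across the middle part takes values in the torus whose orbits are Knop's flats \cite{KnA}. We pass from potentials to metrics by Savin's theorem \cite{Sa}, an idea taken from Y.~Li's work on the SYZ conjecture \cite{Li}. The singular set is handled with the segment inequality of Cheeger and Colding \cite{CC}. The method gives no rate of convergence, and it does not describe the metric near the singular set.

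\subsection{Organization}
Section \ref{sec:prelim} recalls the slices and the results of Knop and Losev that we need. Section \ref{sec:nilpotent} introduces Donaldson's functional and constructs $\cR$ and $\cS$. Section \ref{sec:spherical} presents a dense subset of $Y$ as a torus bundle and degenerates its base. Section \ref{sec:collapse} computes the limit of the metric on this subset. Section \ref{sec:cone} proves \eqref{eq:cone} and \eqref{eq:growth} and gives examples.

\section{Preliminaries}\label{sec:prelim}

Fix a closed subgroup $K_H\subseteq K$ with complexification $H$, and an invariant inner product $\langle\cdot,\cdot\rangle$ on $\lak$. Its Hermitian extension gives a norm $|\cdot|$ on $\lag$, and its bilinear extension identifies $\lag$ with $\lag^*$. We write $\Imag(\xi_1+i\xi_2):=\xi_2$ for $\xi_1,\xi_2\in\lak$. Put $\lam:=\lah^\perp$, so that
$$M:=T^*X=G\times_H\lam,\qquad \mu:M\to\lag,\quad [g,x]\mapsto\Ad_gx$$
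are the cotangent bundle and its moment map. Fix an $\mathfrak{sl}_2$-triple $\tau=(e,h,e^-)$ coming from a homomorphism $\mathfrak{su}(2)\to\lak$. Set
$$S:=e+\ker(\ad_{e^-}),\qquad Y:=\mu^{-1}(S).$$
We assume throughout that $Y\neq\emptyset$. The choice $\tau=0$ gives $Y=M$.

\subsection{Nahm's equations and hyperk\"ahler slices}\label{ss:nahm}
Nahm's equations for $\lak$-valued functions $T_0,\dots,T_3$ are
$$\dot T_1+[T_0,T_1]+[T_2,T_3]=0$$
and the two equations obtained by cyclically permuting $1,2,3$. Put $\alpha:=T_0+iT_1$ and $\beta:=T_2+iT_3$. The last two equations then read $\dot\beta+[\alpha,\beta]=0$. Moduli spaces of solutions carry the $L^2$-metric and the complex structure for which $\alpha$ and $\beta$ are holomorphic. A \textit{potential} is a function $\Phi$ for which $i\partial\bar\partial\Phi$ is the corresponding K\"ahler form.

For $\ell>1$, consider the solutions on $[1,\ell]$ with $T_1(\ell),T_2(\ell),T_3(\ell)\perp\lak_H$. Divide by the gauge transformations that are trivial at $1$ and lie in $K_H$ at $\ell$. The result is a complete hyperk\"ahler manifold $M_\ell$ with a tri-Hamiltonian $K$-action \cite{KrT,DS}. It is biholomorphic to $M$ via $T\mapsto[\gamma(1),\beta(\ell)]$, where $\dot\gamma=-\alpha\gamma$ and $\gamma(\ell)=1$. The function
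\begin{equation}\label{eq:Psi}
\Psi_\ell:=\int_1^\ell\Big(|T_1|^2+\tfrac12|\beta|^2\Big)\,dt
\end{equation}
is a $K$-invariant potential on $M_\ell$. Indeed, $\int(|T_1|^2+|T_2|^2)$ is one \cite[Section 3.3]{CvP}, and $|T_2|^2-|T_3|^2$ is the real part of a holomorphic invariant of $\beta$. Since $\sqrt{\Psi_\ell}$ comes from a gauge-invariant seminorm bounded by the $L^2$-norm, it is $1$-Lipschitz.

The solutions on $(0,1]$ with a pole of type $\tau$ at $0$ form a complete hyperk\"ahler manifold $M_\tau\cong G\times S$ \cite{Bi}. We write its points as $u\cdot m_s$, with $u\in G$ and $s\in S$, where the complex moment map has the value $-s$ at $m_s$. The manifold $M_\tau$ is Stein and $H^2(M_\tau;\R)=0$, so we may fix a $K$-invariant potential $\Phi_\tau$ on it.

\begin{theorem}[Bielawski \cite{Bi}]\label{thm:Bi}
Let $Z$ be a hyperk\"ahler manifold with a tri-Hamiltonian $K$-action that extends to a holomorphic $G$-action, and let $\mu_Z$ be its complex moment map. Suppose that $Z$ has a $K$-invariant potential $\Phi_Z$ that is bounded below. Then $(M_\tau\times Z)\ssslash K$ is biholomorphic to $\mu_Z^{-1}(S)$.
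\end{theorem}

We use this in its Kempf--Ness form. For $y\in Z$ with $s=\mu_Z(y)\in S$, the function
\begin{equation}\label{eq:KN}
u\mapsto\Phi_\tau(u\cdot m_s)+\Phi_Z(u\cdot y)
\end{equation}
is strictly convex on the symmetric space $K\backslash G$. As $K$ is semisimple, its critical points are the zeros of the real moment map. The theorem thus says that \eqref{eq:KN} attains its minimum. The minimum value, as a function of $y$, is a potential for the quotient metric.

Taking $Z=M_\ell$ gives a complete hyperk\"ahler metric $b_\ell$ on $Y$, with potential
\begin{equation}\label{eq:Phi}
\Phi_\ell(y):=\min_{u\in G}\big(\Phi_\tau(u\cdot m_{\mu(y)})+\Psi_\ell(u\cdot y)\big).
\end{equation}
This is the \textit{hyperk\"ahler slice}. Concatenation identifies $(Y,b_\ell)$ with the moduli space of solutions on $(0,\ell]$ having the pole at $0$ and the above condition at $\ell$.

The substitution $T(t)\mapsto cT(ct)$, for $c>0$, divides the length of the interval by $c$ and multiplies the metric by $c$. The complex coordinates are defined by the normal form $\alpha=h/2t$, $\beta=\Ad_{t^{-h/2}}s$ at the pole. In these coordinates the substitution is
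\begin{equation}\label{eq:scaling}
\kappa_c[g,x]:=[c^{-h/2}g,cx],\qquad\text{and}\qquad \kappa_c^*\,b_{\ell/c}=c\,b_\ell .
\end{equation}
Finding the tangent cone of any one $b_\ell$ is therefore the same as finding the limit of $(Y,b_\ell)$ as $\ell\to\infty$.

\subsection{The Cartan space and the little Weyl group}
Let $\lat$ be the complexification of a maximal abelian subalgebra $\lat_\R\subseteq\lak$, and let $\laa\subseteq\lat$ be the Cartan space of $X$, as in \cite[Section 5.1]{CvP}. Put
$$\aR:=\laa\cap\lak,\qquad L:=Z_G(\laa),\qquad \laa^\circ:=\{\lambda\in\laa:G_\lambda=L\},\qquad Q:=\lam\dslash H.$$
The local structure theorem provides a subgroup $[L,L]\subseteq L_0\subseteq L$ whose Lie algebra is the orthogonal complement of $\laa$ in $\lal$. Hence $A:=L/L_0$ is a torus with Lie algebra $\laa$. Let $A_c$ be its maximal compact subgroup, with the flat metric coming from $\aR$. Let $c_X$ denote the complexity of $X$.

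\begin{theorem}[Knop, Losev]\label{thm:KL}
There are a reflection group $W_X\subseteq N_G(\laa)/L$, normalizing $L_0$, and a homogeneous morphism $\psi:Q\to\laa/W_X$ lifting $Q\to\lag\dslash G$, with the following properties.
\begin{itemize}
\item[(i)] The morphism $\psi$ is flat, and its fibres are irreducible normal schemes of dimension $2c_X$.
\item[(ii)] There is a dense open subset $Q^\circ\subseteq Q$ over each point $z$ of which the fibre of $\lam\to Q$ is a single $H$-orbit. If $x$ lies in this orbit and $\lambda\in\laa$ lies over $\psi(z)$, then $\lambda\in\laa^\circ$ and $x$ is $G$-conjugate to $\lambda$. Moreover, $vH_xv^{-1}=L_0$ whenever $\Ad_vx=\lambda$.
\end{itemize}
\end{theorem}

Irreducibility and normality in (i) are \cite[Theorem 1.4]{Lo}, which applies because cotangent bundles of smooth affine varieties are conical and untwisted. The remaining statements are from \cite{KnW,KnA}; see also \cite{Ti}. General $H$-orbits in $\lam$ are closed because $\lam$ is the complexification of a real representation of $K_H$. Note that $W_X$ acts freely on $\laa^\circ$.

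We fix a parabolic subgroup $P$ with Levi factor $L$. Let $\lap_u$ be the nilradical of its Lie algebra, and let $\cO$ be the nilpotent orbit that meets $\lap_u$ densely.

\section{The hyperk\"ahler geometry of the nilpotent cone}\label{sec:nilpotent}

\subsection{Donaldson's functional}
Let $\|g\|$ be the distance from $K$ to $Kg$ in $K\backslash G$, normalized so that $\|\exp(i\vartheta)\|=|\vartheta|$ for $\vartheta\in\lak$. Given $x\in\lag$ and a path $\gamma$ in $G$, locally of class $H^1$, define its \textit{energy} by
$$E_x(\gamma):=\int\Big(|\Imag(\dot\gamma\gamma^{-1})|^2+\tfrac12|\Ad_\gamma x|^2\Big)\,dt .$$
The first term is the squared speed of $K\gamma$, and the energy depends only on this path in $K\backslash G$. Suppose that $E_x(\gamma)\le C$ on an interval of length at least $1$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:apriori}
\|\gamma(t)\gamma(t')^{-1}\|\le (C|t-t'|)^{1/2}\qquad\text{and}\qquad |\Ad_{\gamma(t)}x|\le C',
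\end{equation}
with $C'$ depending only on $C$. The second bound follows from the first, since $|\Ad_\gamma x|^2\le 2C$ somewhere in each unit subinterval.

This has a standard compactness consequence. Let $x_j\to x$, and let $\gamma_j$ be paths of bounded energy on $[0,t_j]$ with $\gamma_j(0)=1$ and $t_j\to\infty$. A subsequence of $K\gamma_j$ converges, locally uniformly and weakly in $H^1$, to a path $K\gamma$ on $[0,\infty)$. For every $t$,
\begin{equation}\label{eq:lsc}
E_x(\gamma|_{[0,t]})\le\liminf_j E_{x_j}(\gamma_j|_{[0,t]}).
\end{equation}

The pair $\alpha=-\dot\gamma\gamma^{-1}$, $\beta=\Ad_\gamma x$ always satisfies $\dot\beta+[\alpha,\beta]=0$. Call $\gamma$ a \textit{Nahm path} for $x$ if the first of Nahm's equations holds too. For a $\lak$-valued function $\vartheta$ on $[t_1,t_2]$, the first variation of $E_x$ in the direction $i\vartheta$ is
$$2\int_{t_1}^{t_2}\big\langle\vartheta,\dot T_1+[T_0,T_1]+[T_2,T_3]\big\rangle\,dt-2\langle T_1,\vartheta\rangle\Big|_{t_1}^{t_2}.$$
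Both terms of $E_x$ are convex under geodesic homotopies in $K\backslash G$. For a Nahm path $\gamma$, it follows that
\begin{equation}\label{eq:convex}
E_x(e^{i\vartheta}\gamma)\ge E_x(\gamma)+2\langle T_1,\vartheta\rangle(t_1)-2\langle T_1,\vartheta\rangle(t_2).
\end{equation}

\begin{lemma}\label{lem:variational}
We have $\Psi_\ell[g,x]\le E_x(\gamma)$ for every path $\gamma:[1,\ell]\to G$ from $g$ to $1$. Every point of $M$ has a representative $(g,x)$ and a path for which equality holds.
\end{lemma}

\begin{proof}
The second statement is the definition \eqref{eq:Psi}. For an arbitrary representative $(g,x)$, the corresponding solution of Nahm's equations gives a Nahm path $\gamma_0$ for $x$ that runs from $g$ to a point of $H$. Write $K\gamma=Ke^{i\vartheta}\gamma_0$. Then $\vartheta(1)=0$ and $\vartheta(\ell)\in\lak_H$, so both boundary terms in \eqref{eq:convex} vanish.
\end{proof}

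\subsection{Nilpotent orbits}
Let $\cN\subseteq\lag$ be the nilpotent cone. Each orbit in $\cN$ carries a $K$-invariant hyperk\"ahler metric \cite{KrN,Biq,Ko}. A point $x$ of the orbit corresponds to the solution on $[0,\infty)$, unique up to gauge, with $\beta(0)=x$ and $T_1,T_2,T_3=O(1/t)$. Up to the choice of sign, the real moment map is $T_1(0)$. Define
$$\Phi_\cN(x):=\inf\{E_x(\gamma)\mid\gamma:[0,\infty)\to G,\ \gamma(0)=1\},\qquad x\in\cN.$$
The following facts are essentially known (cf.\ \cite{Br}), and we include the short proof.

\begin{lemma}\label{lem:nilpotent}
The infimum is attained by the Nahm path of Kronheimer's solution. The function $\Phi_\cN$ is $K$-invariant and lower semicontinuous, has bounded sublevel sets, and satisfies $\Phi_\cN(x)\le C|x|$. On each orbit it is a smooth potential for Kronheimer's metric.
\end{lemma}

\begin{proof}
By \eqref{eq:apriori}, two paths of finite energy are at distance $O(t^{1/2})$ at time $t$. Since $T_1=O(1/t)$, the boundary term at $t_2$ in \eqref{eq:convex} tends to zero as $t_2\to\infty$. This proves the first statement, and also that
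$$\Phi_\cN(\Ad_{\exp(i\vartheta)}x)\ge\Phi_\cN(x)+2\langle T_1(0),\vartheta\rangle,\qquad\vartheta\in\lak .$$
Applying this at both ends of a short arc shows that $\Phi_\cN$ has derivative $2\langle T_1(0),\vartheta\rangle$ in the direction $i\vartheta$. As $\Phi_\cN$ is visibly $K$-invariant, it is smooth on each orbit, and $i\partial\bar\partial\Phi_\cN$ has the same moment map as the K\"ahler form. These two $(1,1)$-forms therefore agree, because the vector fields of $K$ span each tangent space over $\C$.

Semicontinuity follows from \eqref{eq:lsc}, and boundedness of sublevel sets from \eqref{eq:apriori}. Finally, choose $k\in K$ so that $\Ad_{k^{-1}}x$ is a sum of positive root vectors, and let $\varpi\in i\lat_\R$ take the value $1$ on the simple roots. The path $(1+|x|t)^{-\varpi}k^{-1}$ has energy at most $C|x|$.
\end{proof}

\subsection{The cone $\cR$}
Put $\cR_0:=\psi^{-1}(0)$. The points of $\lam$ over $\cR_0$ are its nilpotent elements. For $z\in\cR_0$, define
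$$\Phi_\cR(z):=\inf\{\Phi_\cN(x):x\in\lam\text{ lies over }z\}.$$

\begin{lemma}\label{lem:R}
The infimum is attained on the closed $H$-orbit over $z$. There is a dense, scale-invariant, Zariski-open subset $\cR\subseteq\cR_0$ along which $\psi$ is smooth, and on which $\Phi_\cR$ is smooth and strictly plurisubharmonic.
\end{lemma}

\begin{proof}
Let $x$ lie over $z$. By the Hilbert--Mumford theorem, there is $\vartheta\in\lak_H$ such that $\Ad_{\exp(it\vartheta)}x$ tends to a point $x'$ of the closed orbit as $t\to\infty$. Along this curve $\Phi_\cN$ is convex and bounded for $t\ge0$, hence non-increasing. Semicontinuity gives $\Phi_\cN(x')\le\Phi_\cN(x)$. On the closed orbit, the infimum is attained by Lemma \ref{lem:nilpotent}.

By Theorem \ref{thm:KL}(i), $\psi$ is smooth at general points of the irreducible variety $\cR_0$. The union of the closed orbits is constructible, and there are finitely many nilpotent $G$-orbits. We may therefore choose $\cR$ so that the closed orbits over it have a single orbit type and form a smooth subvariety $Z$ of one nilpotent orbit, with $Z\to\cR$ a submersion. On each fibre, $\Phi_\cN$ has a transversally non-degenerate minimum along one $K_H$-orbit. Hence $\Phi_\cR$ is smooth, and it is a potential for the K\"ahler quotient of $Z$ by $K_H$.
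\end{proof}

We give $\cR$ the metric with potential $\Phi_\cR$. By the proof, it is an open subset of a stratum in the hyperk\"ahler quotient of a nilpotent orbit by $K_H$. Shrinking $\cR$ does not change $\overline\cR$.

\subsection{The cone $\cS$}
Consider the variety
$$\widetilde S:=\{[g,x]\in G\times_P(\laa+\lap_u):\Ad_gx\in S\}.$$
It has a proper map $(s,\lambda):\widetilde S\to S\times\laa$, where $s=\Ad_gx$ and $\lambda$ is the $\laa$-component of $x$. Let $\widetilde S\to\widehat S\to S\times\laa$ be its Stein factorization. Define $\cS\subseteq\widetilde S$ by the conditions $\lambda=0$ and $s\in\cO$. It is a finite unramified cover of $S\cap\cO$.

\begin{lemma}\label{lem:S}
The following statements hold.
\begin{itemize}
\item[(i)] The map $\lambda:\widetilde S\to\laa$ is smooth, and $\cS$ is dense in its zero fibre.
\item[(ii)] The map $\widetilde S\to\widehat S$ is an isomorphism over $\laa^\circ$ and near $\cS$. The group $W_X$ acts on $\widehat S$, compatibly with its action on $\laa$ and its trivial action on $S$.
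\item[(iii)] Each component of $\widehat S$ contains exactly one component of $\cS$.
\end{itemize}
\end{lemma}

\begin{proof}
The slice $S$ is transverse to all adjoint orbits, and hence to the equivariant maps $G\times_P(\lambda+\lap_u)\to\lag$. Thus $\lambda$ is smooth. For the same reason, the action map from $G\times\lambda^{-1}(0)$ to $G\times_P\lap_u$ is smooth and so open. This proves (i).

Over $\laa^\circ$, the map $(s,\lambda)$ identifies $\widetilde S$ with $\{(s,\lambda)\in S\times\laa^\circ:s\in G\cdot\lambda\}$. So $\widehat S$ is the normalization of the closure of this $W_X$-stable set. The fibres of $(s,\lambda)$ through points of $\cS$ are finite, so (ii) follows from Zariski's main theorem.

The formula for $\kappa_c$ in \eqref{eq:scaling} defines an action on $\widetilde S$ that contracts $S\times\laa$ to $(e,0)$. Each component of $\widehat S$ is thus an affine cone, and it meets $\{\lambda=0\}$ in a non-empty connected set. The preimage of this set in $\widetilde S$ is connected and smooth, hence irreducible. Now (iii) follows from (i).
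\end{proof}

We regard $\cS$ as a subset of $\widehat S$, on which $W_X$ acts by deck transformations. Theorem \ref{thm:Bi}, applied to $Z=\cO$, gives a hyperk\"ahler metric on $S\cap\cO$ with potential
\begin{equation}\label{eq:PhiS}
\Phi_\cS(s):=\min_{u\in G}\big(\Phi_\tau(u\cdot m_s)+\Phi_\cN(\Ad_us)\big).
\end{equation}
We pull this metric back to $\cS$.

The space $\cC$ in \eqref{eq:cone} is now defined. Its factors carry the product metric, and completions are taken component by component. The points of $\cR$ and $S\cap\cO$ are solutions of Nahm's equations on a half-line, so $T(t)\mapsto cT(ct)$ acts on $\cR$ and $\cS$ and multiplies their metrics by $c$. Let it act on $\aR\otimes\R^3$ by the scalar $c^{1/2}$. We obtain homotheties $\kappa_c$ of $\cC$. Their unique fixed point in a component is its \textit{vertex}.

\section{The spherical geometry of a slice}\label{sec:spherical}

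\subsection{A torus bundle}\label{ss:torus}
A point $y=[g,x]\in Y$ determines $s=\mu(y)\in S$ and the image $z\in Q$ of $x$. Set
$$\widehat Q:=\widehat S\times_{\laa/W_X}Q .$$
This is finite over $S\times Q$. By Theorem \ref{thm:KL}(i), its irreducible components are the preimages of the components of $\widehat S$. They all have dimension $d:=\dim\cS+r+2c_X$.

Consider the pairs $\hat y=(y,\lambda)\in Y\times\laa$ with $z\in Q^\circ$ and $\lambda$ over $\psi(z)$. Such a pair determines a point $q(\hat y)=(s,\lambda,z)$ of $\widehat Q$, and the image of $q$ is dense and open. Choose $v\in G$ with $\Ad_vx=\lambda$, and put
\begin{equation}\label{eq:Aaction}
l\cdot([g,x],\lambda):=([gv^{-1}lv,x],\lambda),\qquad l\in L.
\end{equation}
By Theorem \ref{thm:KL}(ii), this defines a free action of $A$ whose orbits are the fibres of $q$. As $A$ is a torus, $q$ is a trivial principal bundle over a dense Zariski-open set.

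We may therefore choose $f\in\C[S\times Q]$ such that $\{f\ne0\}\subseteq\widehat Q$ is dense, is smooth, lies over $Q^\circ$, and has trivial bundle above it. Put
$$Y^\circ:=\{y\in Y:f(s,z)\neq0\},\qquad \widehat Y^\circ:=Y^\circ\times_{\laa/W_X}\laa .$$
Then $\widehat Y^\circ\to Y^\circ$ is an unramified $W_X$-cover. The action map $G\times Y\to M$ is smooth, so the points over $Q^\circ$ are dense in $Y$, and hence $Y^\circ$ is dense. With Lemma \ref{lem:S}(iii), we obtain
\begin{equation}\label{eq:components}
\pi_0(Y)=\pi_0(\cS)/W_X,\qquad \dim_\C Y=\dim_\C\cS+2r+2c_X .
\end{equation}

Let $\Log:A\to\aR$ be the homomorphism with $\Log(\exp\zeta)=\Imag\zeta$, and use the same symbol for its composition with $L\to A$. The polar decomposition of $L$ shows that $|\Log l|\le\|l\|$. Fix an $A$-equivariant morphism $\theta:\widehat Y^\circ\to A$, and define
$$\sigma:\widehat Y^\circ\to\aR,\qquad\sigma(\hat y):=\frac1{|W_X|}\sum_{w\in W_X}w^{-1}\Log\theta(w\hat y).$$
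This map is pluriharmonic and $W_X$-equivariant, and $\sigma(l\cdot\hat y)=\Log l+\sigma(\hat y)$.

\subsection{A degeneration of the base}
On an interval of length $\ell$, bounded energy forces $\lambda=O(\ell^{-1/2})$. We record the rescaled value of $\lambda$ in the family
$$\cQ:=\{(\eps,\nu,\hat s,z)\in\C\times\laa\times\widehat Q:\lambda(\hat s)=\eps\nu\}.$$
Its fibre over $\eps\ne0$ is $\widehat Q$. Its zero fibre has pure dimension $d$ and contains $\laa^\circ\times\cS\times\cR$ as a dense open subset. Lemmas \ref{lem:R} and \ref{lem:S} show that $\eps:\cQ\to\C$ is smooth along this subset.

Let $\Sigma\subseteq\cQ$ be the union of two sets: the closure of $\{\eps\ne0,\ f=0\}$, and the complement of $\laa^\circ\times\cS\times\cR$ in the zero fibre. Then $\Sigma$ meets the zero fibre in dimension less than $d$. The map
\begin{equation}\label{eq:finite}
\cQ\to\C\times(\laa/W_X)\times S\times Q,\qquad(\eps,\nu,\hat s,z)\mapsto(\eps,[\nu],s,z)
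\end{equation}
is finite. We can thus choose a regular function $F$ on its target that vanishes on the image of $\Sigma$, but not identically on the image of any component of the zero fibre. Put $\cQ^\circ:=\{F\neq0\}\subseteq\cQ$, and let $\cQ_0^\circ$ be its zero fibre. The function $f$ is invertible on the affine variety $\cQ^\circ\setminus\cQ^\circ_0$, so there is an integer $k$ with
\begin{equation}\label{eq:fbound}
1/f=O(|\eps|^{-k})\quad\text{on compact subsets of }\cQ^\circ .
\end{equation}

From now on, $\eps$ and $\ell$ are related by $\eps=\ell^{-1/2}$. Define
$$q_\ell(\hat y):=(\eps,\lambda/\eps,q(\hat y))\in\cQ,\qquad F_\ell(y):=F(\eps,\eps^{-1}\cdot\psi(z),s,z).$$
The function $F_\ell$ is regular on all of $Y$. It vanishes outside $Y^\circ$, and $F_\ell(y)=F(q_\ell(\hat y))$ on $Y^\circ$.

\begin{definition}
A sequence of pairs $(\ell_j,\hat y_j)$, with $\ell_j\to\infty$ and $\hat y_j\in\widehat Y^\circ$, is \textit{tame} if the points $q_{\ell_j}(\hat y_j)$ stay in a compact subset of $\cQ^\circ$. It \textit{converges} to $(\nu,\hat s,z,\xi)\in\cQ_0^\circ\times\aR$ if
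$$q_{\ell_j}(\hat y_j)\to(0,\nu,\hat s,z)\qquad\text{and}\qquad\eps_j\,\sigma(\hat y_j)\to\xi .$$
\end{definition}

Along a tame sequence, $\lambda_j/\eps_j$ stays in a compact subset of $\laa^\circ$.

\subsection{Holonomy}
Since $G=KP$, every conjugate of an element $\lambda\in\laa$ has the form $\Ad_k(\lambda+x')$ with $k\in K$ and $x'\in\lap_u$. In particular,
\begin{equation}\label{eq:schur}
|\Ad_g\lambda|\ge|\lambda|\qquad\text{for all }g\in G .
\end{equation}
The next lemma says that a small element can be diagonalized at a small cost in energy.

\begin{lemma}\label{lem:diag}
For each compact set $\Lambda\subseteq\laa^\circ$, there is a constant $C$ with the following property. Let $0<\eps\le\eta$ and $\nu\in\Lambda$, and let $x$ be a conjugate of $\eps\nu$ with $|x|\le\eta$. Then there is a path $\gamma:[0,2/\eps]\to G$, from $1$ to an element $v$, such that
$$\Ad_vx=\eps\nu,\qquad E_x(\gamma)\le C\eta,\qquad\|v\|\le C\big(1+\log(\eta/\eps)\big).$$
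\end{lemma}

\begin{proof}
Write $x=\Ad_k(\eps\nu+x')$ as above, so that $|x'|\le\eta$. Choose $\varpi\in i\lat_\R$ that is central in $\lal$ and has eigenvalues at least $1$ on $\lap_u$. On $[0,1/\eps]$, take $\gamma(t):=(1+\eta t)^{-\varpi}k^{-1}$. Its speed is $|\varpi|\eta/(1+\eta t)$, and the $\lap_u$-component of $\Ad_{\gamma(t)}x$ has norm at most $\eta/(1+\eta t)$. The energy of this piece is therefore $O(\eta)$.

At time $1/\eps$, we have reached $\eps(\nu+x'')$ with $x''\in\lap_u$ and $|x''|\le1$. Since $\nu\in\Lambda$, we can write $\nu+x''=\Ad_{\exp\vartheta}\nu$ with $\vartheta\in\lap_u$ bounded. Continue by multiplying on the left with $\exp(-(\eps t-1)\vartheta)$ for $1/\eps\le t\le 2/\eps$. Along this piece the speed and $|\Ad_\gamma x|$ are both $O(\eps)$, so its energy is $O(\eps)$. The bound on $\|v\|$ is clear. Finally, multiplying by a path in $K$ from $k$ to $1$ arranges that $\gamma(0)=1$.
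\end{proof}

\begin{lemma}\label{lem:holonomy}
Let $(\ell_j,\hat y_j)$ be tame, with $\hat y_j=(y_j,\lambda_j)$. Let $u_j\in G$ be bounded, and suppose that $u_j\cdot y_j=[g_j,x_j]$ with $x_j$ bounded.
\begin{itemize}
\item[(i)] Suppose that $v_j^\pm\in G$ satisfy $\Ad_{v_j^+}x_j=\lambda_j=\Ad_{v_j^-g_j}x_j$ and $\|v_j^\pm\|=O(\log\ell_j)$. Then $l_j:=v_j^-g_j(v_j^+)^{-1}$ lies in $L$, and $\Log l_j=\sigma(\hat y_j)+O(\log\ell_j)$.
\item[(ii)] We have $\|g_j\|\ge|\sigma(\hat y_j)|-O(\log\ell_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
The element $l_j$ fixes $\lambda_j$, so it lies in $L$. By \eqref{eq:Aaction}, we have $\hat y_j=l_j\cdot(y_j',\lambda_j)$ with $y_j':=[u_j^{-1}(v_j^-)^{-1}v_j^+,x_j]$. Every regular function on $M$ is bounded at $y_j'$ by a power of $\ell_j$. So is $1/f$, by \eqref{eq:fbound}. The same then holds for every regular function on $\widehat Y^\circ$ at the points $(y'_j,w\lambda_j)$, $w\in W_X$. Applying this to the characters of $A$ composed with $\theta$, we get $\sigma(y_j',\lambda_j)=O(\log\ell_j)$. This proves (i).

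Both $x_j$ and $\Ad_{g_j}x_j=\Ad_{u_j}\mu(y_j)$ are bounded, so Lemma \ref{lem:diag} supplies elements $v_j^\pm$ as in (i). Now (ii) follows from $\|g_j\|\ge\|l_j\|-\|v_j^+\|-\|v_j^-\|$.
\end{proof}

\section{The collapse of a slice}\label{sec:collapse}

\subsection{The limit of the potentials}

\begin{proposition}\label{prop:Psi}
Let $(\ell_j,\hat y_j)$ converge to $(\nu,\hat s,z,\xi)$, let $s\in S$ be the image of $\hat s$, and let $u_j\to u$ in $G$. Then
$$\Psi_{\ell_j}(u_j\cdot y_j)\longrightarrow\tfrac12|\nu|^2+|\xi|^2+\Phi_\cN(\Ad_us)+\Phi_\cR(z).$$
\end{proposition}

\begin{proof}
Put $x^-:=\Ad_us$, and let $z_j\in Q$ be the image of $y_j$. We may pass to subsequences in proving each of the two inequalities.

We first bound the limit superior. By Lemma \ref{lem:R}, $\Phi_\cR(z)=\Phi_\cN(x)$ for some $x$ in the closed orbit over $z$. By the Kempf--Ness theorem, vectors of minimal norm over $z_j$ subconverge to a vector of minimal norm over $z$, and this lies in the closed orbit. Translating by a fixed element of $H$, we obtain points $x_j\to x$ with $x_j$ over $z_j$. The fibre over $z_j$ is a single orbit, so $u_j\cdot y_j=[g_j,x_j]$ for some $g_j$. Note that $x_j^-:=\Ad_{g_j}x_j\to x^-$.

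Fix $\eta>0$. Follow the minimizing paths for $x$ and $x^-$ up to a time $t_0$ at which both elements have been conjugated to norm less than $\eta$. For large $j$, the same paths do this for $x_j$ and $x_j^-$. Continue them by Lemma \ref{lem:diag}. We obtain paths $\gamma_j^+$ for $x_j$ and $\gamma_j^-$ for $x_j^-$, defined on $[0,t_0+2/\eps_j]$. They run from $1$ to elements $v_j^\pm$ as in Lemma \ref{lem:holonomy}(i), and their total energy is at most
$$\Phi_\cN(x)+\Phi_\cN(x^-)+C\eta+o(1).$$
Multiplying $g_j$ on the right by an element of $H_{x_j}$ multiplies $l_j$ by an arbitrary element of $L_0$. We may thus assume that $l_j=\exp\zeta_j$ with $\zeta_j\in\laa$. By Lemma \ref{lem:holonomy}(i), $\eps_j\Imag\zeta_j\to\xi$.

Now define a path on $[1,\ell_j]$ from $g_j$ to $1$ in three pieces:
\begin{itemize}
\item first $\gamma_j^-(t-1)g_j$, which ends at $v_j^-g_j=\exp(\zeta_j)v_j^+$;
\item next $\exp(\phi(t)\zeta_j)v_j^+$, where $\phi$ decreases linearly from $1$ to $0$;
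\item last $\gamma_j^+(\ell_j-t)$.
\end{itemize}
The middle piece occupies a time $\ell_j'\sim\ell_j$, and it conjugates $x_j$ to $\lambda_j$ throughout. Its energy is
$$|\Imag\zeta_j|^2/\ell_j'+\tfrac12|\lambda_j|^2\ell_j'\longrightarrow|\xi|^2+\tfrac12|\nu|^2 .$$
The upper bound follows from Lemma \ref{lem:variational} on letting $\eta\to0$.

We now bound the limit inferior. Choose new representatives $u_j\cdot y_j=[g_j,x_j]$ and paths $\gamma_j$ giving equality in Lemma \ref{lem:variational}. Their energies are bounded by the first part. By \eqref{eq:apriori}, we may assume that $x_j$ converges to some $x\in\lam$, which lies over $z$. We may also assume that the paths $\gamma_j(\ell_j-t)$ and $\gamma_j(1+t)g_j^{-1}$ converge, as in \eqref{eq:lsc}, to paths $\gamma^+$ and $\gamma^-$.

Fix $t_0$. By \eqref{eq:apriori}, the part of $K\gamma_j$ over $[1+t_0,\ell_j-t_0]$ has length at least $\|g_j\|-O(1)$. Lemma \ref{lem:holonomy}(ii) bounds this below by $(|\xi|-o(1))\ell_j^{1/2}$. By the Cauchy--Schwarz inequality and \eqref{eq:schur}, this part has energy at least $|\xi|^2+\frac12|\nu|^2-o(1)$. Hence
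$$\liminf_jE_{x_j}(\gamma_j)\ge|\xi|^2+\tfrac12|\nu|^2+E_x(\gamma^+|_{[0,t_0]})+E_{x^-}(\gamma^-|_{[0,t_0]}).$$
Let $t_0\to\infty$, and use $\Phi_\cN(x)\ge\Phi_\cR(z)$.
\end{proof}

\begin{corollary}\label{cor:Phi}
If $(\ell_j,\hat y_j)$ converges to $(\nu,\hat s,z,\xi)$, then
$$\Phi_{\ell_j}(y_j)\longrightarrow\tfrac12|\nu|^2+|\xi|^2+\Phi_\cS(s)+\Phi_\cR(z).$$
Moreover, the minimizers in \eqref{eq:Phi} stay in a compact subset of $G$.
\end{corollary}

\begin{proof}
The functions minimized in \eqref{eq:Phi} are convex on $K\backslash G$. By Proposition \ref{prop:Psi}, they converge locally uniformly to the function minimized in \eqref{eq:PhiS} plus the constant $\frac12|\nu|^2+|\xi|^2+\Phi_\cR(z)$. The limit is strictly convex and attains its minimum at some point. For large $j$, the $j$th function is thus larger on a given small sphere about that point than at its centre. By convexity, its minimum lies inside the sphere. So the minimizers converge in $K\backslash G$, and the minimum values converge too.
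\end{proof}

\subsection{The limit of the metrics}
We use Savin's theorem \cite{Sa} in the form given in \cite[Section 2.5]{Li}. Let $\phi$ be a smooth plurisubharmonic solution of $\det(\partial\bar\partial\phi)=1$ on a ball. Suppose that $\phi'$ is smooth and plurisubharmonic, that $\phi'-\phi$ is small in $C^0$, and that $\det(\partial\bar\partial\phi')-1$ is small in a H\"older norm. Then $\phi'-\phi$ is correspondingly small in $C^2$ on a smaller ball.

\begin{lemma}\label{lem:savin}
Let $\phi_j$ be potentials of Ricci-flat K\"ahler metrics on a ball in $\C^m$. If they converge uniformly to a smooth strictly plurisubharmonic function $\phi$, then they converge in $C^2$ on compact subsets.
\end{lemma}

\begin{proof}
Ricci-flatness means that $\det(\partial\bar\partial\phi_j)=|\chi_j|^2$ with $\chi_j$ holomorphic. The Monge--Amp\`ere operator is weakly continuous under uniform convergence, so $|\chi_j|^2\to\det(\partial\bar\partial\phi)$ as measures. The $\chi_j$ therefore form a normal family, and every limit $\chi$ satisfies $|\chi|^2=\det(\partial\bar\partial\phi)>0$. It follows that the determinants converge smoothly on compact subsets. Near any point, choose holomorphic coordinates in which $\chi=1$ and apply Savin's theorem.
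\end{proof}

Define the Riemannian manifold
$$\cC^\circ:=(\cQ_0^\circ\times\aR)/W_X,$$
with the metric induced by $|d\nu|^2+|d\xi|^2$ and the metrics of $\cS$ and $\cR$. Identify $\laa\times\aR$ with $\aR\otimes\R^3$. Then $\cQ_0^\circ\times\aR$ is the complement in $(\aR\otimes\R^3)\times\cS\times\cR$ of an analytic subset of real codimension at least two. Hence $\cC$ is the completion of $\cC^\circ$, and we measure volumes in $\cC$ using $\cC^\circ$.

Choose a $W_X$-invariant smooth vector field on $\cQ^\circ$ that lifts the unit vector field along the real $\eps$-direction. Flowing backwards gives a map $\varrho$ from the fibre over a small $\eps>0$ to $\cQ_0^\circ$. It is defined on any given compact subset of $\cQ^\circ$ once $\eps$ is small, and its image then contains any given compact subset of $\cQ_0^\circ$. Put
$$\Pi_\ell(y):=\big[\varrho(q_\ell(\hat y)),\ \eps\,\sigma(\hat y)\big]\in\cC^\circ$$
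wherever this is defined. It does not depend on the lift $\hat y$ of $y$.

\begin{proposition}\label{prop:fibration}
Let $\cK\subseteq\cC^\circ$ be compact. For large $\ell$, the map $\Pi_\ell$ is a fibre bundle over a fixed neighbourhood of $\cK$, with fibre $A_c$. The following hold uniformly over this neighbourhood, for the metric $b_\ell$, as $\ell\to\infty$.
\begin{itemize}
\item[(i)] The fibres have diameter $O(\eps)$ and volume $(1+o(1))\,\eps^r\vol(A_c)$.
\item[(ii)] On the orthogonal complements of the fibres, $d\Pi_\ell$ preserves norms up to a factor $1+o(1)$.
\end{itemize}
\end{proposition}

\begin{proof}
The first assertion follows from the definitions of $q$ and $\sigma$. The others are local on $\cC^\circ$. Near a point of $\cQ_0^\circ$, choose holomorphic coordinates $(\eps,w)$ on $\cQ^\circ$, with $w$ in a ball $U$. For small $\eps>0$, choose a holomorphic section $\iota_\eps:U\to\widehat Y^\circ$ of $q_\ell$. The map $\sigma\circ\iota_\eps$ is pluriharmonic, so it is the imaginary part of a holomorphic map $U\to\laa$. After modifying $\iota_\eps$ by the $A$-action, we may assume that $\sigma\circ\iota_\eps=0$.

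Consider the local biholomorphism
$$U\times\laa\to Y,\qquad(w,\zeta)\mapsto\text{the image of }\exp(\zeta/\eps)\cdot\iota_\eps(w).$$
In these coordinates $\eps\sigma=\Imag\zeta$. By Corollary \ref{cor:Phi}, the pullback of $\Phi_\ell$ converges to
$$|\Imag\zeta|^2+\tfrac12|\nu|^2+\Phi_\cS+\Phi_\cR .$$
Since that corollary applies to arbitrary sequences, the convergence is uniform when $w$ and $\Imag\zeta$ lie in compact sets, with no restriction on the real part of $\zeta$. The limit is smooth and strictly plurisubharmonic. By Lemma \ref{lem:savin}, the pullback of $b_\ell$ converges, with the same uniformity, to the product of $|d\zeta|^2+|d\nu|^2$ with the metrics of $\cS$ and $\cR$.

In these coordinates, $\varrho$ tends smoothly to the identity in $w$. A fibre of $\Pi_\ell$ is obtained by varying $\zeta$ in the directions of $\aR$, and the periods are $\eps$ times those of $A_c$. This gives (i) and (ii).
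\end{proof}

\section{The tangent cone at infinity}\label{sec:cone}

Proposition \ref{prop:fibration} describes only part of $Y$. It remains to show that the rest is not far away, carries little volume, and provides no shortcuts. We write $d_\ell$ and $B_\ell$ for distances and balls in the metric $b_\ell$.

\subsection{Bounded sets}

\begin{lemma}\label{lem:bounded}
Let $(\ell_j,\hat y_j)$ be a convergent sequence, and let $D,\delta>0$. Then the functions $F_{\ell_j}$ are uniformly bounded on the balls $B_{\ell_j}(y_j,D)$. Moreover, there is a compact set $\cK\subseteq\cC^\circ$ such that, for large $j$,
$$B_{\ell_j}(y_j,D)\cap\{|F_{\ell_j}|\ge\delta\}\subseteq\Pi_{\ell_j}^{-1}(\cK).$$
\end{lemma}

\begin{proof}
Represent $y_j$ by a zero of the hyperk\"ahler moment map on $M_\tau\times M_{\ell_j}$. By Corollary \ref{cor:Phi} and Proposition \ref{prop:Psi}, its first component stays in a compact set, and $\Psi_{\ell_j}$ is bounded at its second component.

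Let $y_j'\in B_{\ell_j}(y_j,D)$. We may assume that $y_j'\in Y^\circ$, as $F_{\ell_j}$ vanishes elsewhere. Lifting a path horizontally, we get a representative $(u_j\cdot m_{s_j},u_j\cdot y_j')$ within distance $D$ of the representative of $y_j$. Since $M_\tau$ is complete, $u_j$ and $s_j$ are bounded. Since $\sqrt{\Psi_{\ell_j}}$ is $1$-Lipschitz, $\Psi_{\ell_j}(u_j\cdot y_j')$ is bounded.

Apply \eqref{eq:apriori} and \eqref{eq:schur} to the path giving equality in Lemma \ref{lem:variational}. We find that $u_j\cdot y_j'=[g_j,x_j]$ with
$$|x_j|=O(1),\qquad\|g_j\|=O(1/\eps_j),\qquad|\lambda_j'|=O(\eps_j),$$
where $\hat y'_j=(y_j',\lambda_j')$ is any lift of $y'_j$. As \eqref{eq:finite} is finite, $q_{\ell_j}(\hat y_j')$ stays in a compact subset of $\cQ$. This bounds $F_{\ell_j}(y_j')$.

If $|F_{\ell_j}(y_j')|\ge\delta$, then the sequence $(\ell_j,\hat y_j')$ is tame. Lemma \ref{lem:holonomy}(ii) then bounds $\eps_j\sigma(\hat y_j')$. Since the points $y_j'$ were arbitrary, the lemma follows.
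\end{proof}

\subsection{Geodesics and the zeros of a holomorphic function}
We use the segment inequality \cite[Theorem 2.11]{CC} in the following form. Let $B(y_0,\rho)$ be a ball in a complete manifold with non-negative Ricci curvature, and let $\phi\ge0$ be a continuous function. Integrate $\phi$ along the minimal geodesic from $y$ to $y'$, and average over all $y,y'\in B(y_0,\rho)$. The result is at most $C\rho$ times the average of $\phi$ over $B(y_0,2\rho)$, where $C$ depends only on the dimension.

\begin{lemma}\label{lem:segment}
Let $F$ be a holomorphic function on a complete connected K\"ahler manifold with non-negative Ricci curvature. Suppose that $|F|\le1$ on $B(y_0,5D)$ and $|F|\ge a$ on $B(y_0,a)$, where $0<a\le D$. For each $\eta\in(0,D)$ there is $\delta>0$, depending only on $a$, $D$, $\eta$, and the dimension, with the following properties.
\begin{itemize}
\item[(i)] The set $B(y_0,D)\cap\{|F|<\delta\}$ has volume at most $\eta\vol B(y_0,D)$.
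\item[(ii)] For any $y_1,y_2\in B(y_0,D)$, there are points $y_i'\in B(y_i,\eta)$ joined by a minimal geodesic on which $|F|\ge\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<t\le1$, the function $2-\frac12\log(|F|^2+t^2)$ is smooth, superharmonic, and greater than $1$ on $B(y_0,5D)$. Its logarithm $\phi$ is thus positive and satisfies $|\nabla\phi|^2\le-\Delta\phi$. Integrating against the square of a cut-off function gives
$$\int_{B(y_0,4D)}|\nabla\phi|^2\le4D^{-2}\vol B(y_0,5D).$$
All constants below are independent of $t$. We freely use the Bishop--Gromov inequality to compare volumes of balls.

Let $I(y,y')$ be the integral of $|\nabla\phi|$ along the minimal geodesic from $y$ to $y'$, which is unique for almost all pairs. By the segment inequality, the average of $I$ over $B(y_0,2D)^2$ is bounded. We have $\phi(y')\le\phi(y)+I(y,y')$, and $\phi$ is bounded on $B(y_0,a)$. Averaging over $y\in B(y_0,a)$ and $y'\in B(y_0,2D)$ therefore bounds the average of $\phi$ over $B(y_0,2D)$.

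It follows that there is a constant $C_\eta$ for which two things hold. First, $\phi\le C_\eta$ on $B(y_0,D)$ outside a set of volume at most $\eta\vol B(y_0,D)$. Second, the average of $\phi(y)+I(y,y')$ over $B(y_1,\eta)\times B(y_2,\eta)$ is at most $C_\eta$. So $\phi\le C_\eta$ along some minimal geodesic between these two balls.

The inequality $\phi\le C_\eta$ implies that $|F|^2+t^2\ge2\delta^2$, for some $\delta\in(0,1)$ that is independent of $t$. Now take $t=\delta$.
\end{proof}

\subsection{The main theorem}
Recall from \eqref{eq:components} that the connected components of $Y$ correspond to those of $\cC$. This correspondence is compatible with the maps $\Pi_\ell$.

\begin{theorem}\label{thm:main}
Let $H\subseteq G$ be any reductive subgroup, and let $(Y,b_{\ell_0})$ be any non-empty hyperk\"ahler slice in $T^*(G/H)$. Write $4n$ for its real dimension and $r$ for the rank of $G/H$. Let $Y'$ be a component of $Y$, let $o\in Y'$, and let $\cC'$ be the corresponding component of \eqref{eq:cone}, with vertex $o_\infty$.
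\begin{itemize}
\item[(i)] As $R\to\infty$, the spaces $(Y',R^{-2}b_{\ell_0},o)$ converge to $(\cC',o_\infty)$ in the pointed Gromov--Hausdorff sense.
\item[(ii)] The unit ball $B'$ about $o_\infty$ in $\cC'$ has finite positive volume, and
$$\lim_{R\to\infty}\frac{\vol B_{\ell_0}(o,R)}{R^{\,4n-r}}=\ell_0^{-r/2}\,\vol(A_c)\,\vol(B').$$
\end{itemize}
\end{theorem}

\begin{proof}
Put $\ell:=\ell_0R^2$ and $o_\ell:=\kappa_{\ell_0/\ell}(o)$. By \eqref{eq:scaling}, $(Y',R^{-2}b_{\ell_0},o)$ is isometric to $(Y',b_\ell,o_\ell)$. Write $\kappa:=\kappa_{1/4}$. Choose $p\in\cC'\cap\cC^\circ$ such that $\kappa^kp\in\cC^\circ$ for all $k\ge0$; this excludes only countably many proper analytic subsets. For large $\ell$, choose $y_\ell\in\Pi_\ell^{-1}(p)$ depending continuously on $\ell$.

By Lemma \ref{lem:bounded}, $F_\ell$ is uniformly bounded on balls of any fixed radius about $y_\ell$. By Proposition \ref{prop:fibration}, $|F_\ell|$ is uniformly bounded below on a ball of small fixed radius. For each large $D$, Lemma \ref{lem:segment} thus applies to a constant multiple of $F_\ell$, with constants independent of $\ell$.

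\textit{Step 1: the limit based at $y_\ell$.} Let $\cK\subseteq\cC'\cap\cC^\circ$ be compact. We claim that
\begin{equation}\label{eq:distortion}
d_\ell(y_1,y_2)=d_{\cC'}(\Pi_\ell y_1,\Pi_\ell y_2)+o(1)
\end{equation}
uniformly for $y_1,y_2\in\Pi_\ell^{-1}(\cK)$. Points of $\cK$ can be joined by almost minimal paths inside a larger compact subset of $\cC^\circ$. Lifting these paths by Proposition \ref{prop:fibration} gives the inequality $\le$. In particular, $\Pi_\ell^{-1}(\cK)\subseteq B_\ell(y_\ell,D)$ for some $D$.

For the reverse inequality, fix a small $\eta>0$ and take $y_1',y_2'$ as in Lemma \ref{lem:segment}(ii). The geodesic joining them lies in $B_\ell(y_\ell,4D)\cap\{|F_\ell|\ge\delta\}$. By Lemma \ref{lem:bounded}, it lies over a compact subset of $\cC^\circ$ that is independent of $\ell$. If $\eta$ is small, the geodesics from $y_i$ to $y_i'$ lie over a compact neighbourhood of $\cK$. Projecting these three geodesics and using Proposition \ref{prop:fibration}(ii), we obtain
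$$d_{\cC'}(\Pi_\ell y_1,\Pi_\ell y_2)\le(1+o(1))\big(d_\ell(y_1,y_2)+4\eta\big).$$
This proves \eqref{eq:distortion}.

The same two lemmas show that, for all $D$ and $\eta$, there is a compact set $\cK\subseteq\cC'\cap\cC^\circ$ such that every point of $B_\ell(y_\ell,D)$ is within $\eta$ of $\Pi_\ell^{-1}(\cK)$ for large $\ell$. By Gromov's compactness theorem, every sequence of the spaces $(Y',b_\ell,y_\ell)$ has a convergent subsequence. By \eqref{eq:distortion}, $\cC'\cap\cC^\circ$ embeds isometrically in the limit, and we have just seen that its image is dense. The limit is therefore $(\cC',p)$.

\textit{Step 2: the base point.} The map $\kappa:(Y,b_\ell)\to(Y,b_{4\ell})$ halves distances and sends $o_\ell$ to $o_{4\ell}$. It replaces $[g,x]$ by $[2^hg,x/4]$ and $\lambda$ by $\lambda/4$. The element $l$ in Lemma \ref{lem:holonomy}(i) is unchanged if we keep $v^+$ and replace $v^-$ by $v^-2^{-h}$. So $\kappa$ changes $\sigma$ by $O(\log\ell)$ along our sequences. It follows that
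\begin{equation}\label{eq:kappa}
\Pi_{4^k\ell}(\kappa^ky_\ell)\to\kappa^kp\qquad(\ell\to\infty)
\end{equation}
for each fixed $k$.

Put $D(\ell):=d_\ell(o_\ell,y_\ell)$. By \eqref{eq:distortion} and \eqref{eq:kappa}, the distances $d_{4\ell}(\kappa y_\ell,y_{4\ell})$ are bounded. Hence
$$D(4\ell)\le\tfrac12D(\ell)+C$$
for large $\ell$. As $D$ is continuous, it is bounded, say by $D_0$. The distance from $o_{4^k\ell}$ to $\kappa^ky_\ell$ is then at most $2^{-k}D_0$. By \eqref{eq:kappa}, every limit of the points $o_\ell$ in $\cC'$ lies within $2^{-k}D_0$ of $\kappa^kp$, for every $k$. It is therefore the vertex, and (i) is proved.

\textit{Step 3: the volume.} Take $D>D_0+1$, so that $B_\ell(o_\ell,1)\subseteq B_\ell(y_\ell,D)$. Lemmas \ref{lem:bounded} and \ref{lem:segment}(i) give, for each small $\eta>0$, a compact set $\cK\subseteq\cC'\cap\cC^\circ$ such that
$$\vol\big(B_\ell(y_\ell,D)\setminus\Pi_\ell^{-1}(\cK)\big)\le\eta\vol B_\ell(y_\ell,D)$$
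for large $\ell$. By Proposition \ref{prop:fibration}, $\Pi_\ell$ pushes $\eps^{-r}$ times the volume measure on $\Pi_\ell^{-1}(\cK)$ forward to $(1+o(1))\vol(A_c)$ times the volume measure on $\cK$. One fixed choice of $\eta$ now shows that $\vol B_\ell(y_\ell,D)=O(\eps^r)$.

On $\Pi_\ell^{-1}(\cK)$, the distance to $o_\ell$ converges uniformly to the distance to $o_\infty$. Spheres about $o_\infty$ have measure zero, since they are permuted by the homotheties. Letting $\eta\to0$ while enlarging $\cK$, we conclude that $\vol(B')$ is finite and that
$$\eps^{-r}\vol B_\ell(o_\ell,1)\to\vol(A_c)\vol(B').$$
Finally, $\vol B_{\ell_0}(o,R)=R^{4n}\vol B_\ell(o_\ell,1)$ and $\eps=\ell_0^{-1/2}R^{-1}$. This proves (ii).
\end{proof}

\subsection{The $\laa$-regular pairs}
The cone is simplest for the pairs studied in \cite{CvP}.

\begin{corollary}\label{cor:regular}
Suppose that $(G,H)$ is $\laa$-regular. Then every hyperk\"ahler slice in $T^*(G/H)$ is non-empty and connected, and its tangent cone at infinity is
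$$(\aR\otimes\R^3)/W_X\times\overline{S\cap\cO_{\mathrm{reg}}}\times\overline\cR .$$
The regular slice has quaternionic dimension $n=r+c_X$ and volume growth of order $3r+4c_X$. This order equals $3n$ if and only if $H$ is spherical. In that case the tangent cone is $(\aR\otimes\R^3)/W_X$, and it determines the reflection group $W_X$.
\end{corollary}

\begin{proof}
Here $P$ is a Borel subgroup and $\cO=\cO_{\mathrm{reg}}$. The Springer map is an isomorphism over this orbit, so $\cS=S\cap\cO_{\mathrm{reg}}$ and $W_X$ acts trivially on it. This set is non-empty and connected, being dense in the irreducible variety $S\cap\cN$. The description in Section \ref{ss:torus} then shows that $Y$ is non-empty and connected, and Theorem \ref{thm:main} gives its cone.

For regular $\tau$, the set $\cS$ is a point, so $n=r+c_X$ by \eqref{eq:components}. Thus $4n-r=3n+c_X$. The subgroup $H$ is spherical exactly when $c_X=0$, and $\cR$ is then a point. The fixed spaces of non-trivial elements of $W_X$ have codimension at least three in $\aR\otimes\R^3$. Hence $W_X$ is the fundamental group of the smooth part of the cone, and the holonomy representation is $\aR^{\oplus3}$.
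\end{proof}

\begin{example}\label{ex:TG}
Let $H$ be trivial. Then $\laa=\lat$, $W_X$ is the Weyl group $W$, and we may take $\cR=\cO_{\mathrm{reg}}$. Bielawski's metric on $G\times S$ therefore has tangent cone
$$(\lat_\R\otimes\R^3)/W\times\overline{S\cap\cO_{\mathrm{reg}}}\times\overline{\cO}_{\mathrm{reg}} .$$
For $\tau=0$, this is the cone of Kronheimer's metric on $T^*G$, whose volume growth has order $4\dim K-\rk K$. For instance, $T^*\mathrm{SL}_2$ has growth of order $11$ and tangent cone $(\R^3/\pm1)\times(\C^2/\pm1)^2$.
\end{example}

\begin{example}
Let $H$ be the diagonal in $G=H\times H$, and let $\tau$ be regular. The slice is the universal centralizer of $H$. Its tangent cone is $(\lat_\R\otimes\R^3)/W$, where $\lat_\R$ and $W$ now belong to $H$. For $H=\mathrm{SL}_k$, this is the space of centred unordered $k$-tuples in $\R^3$, and the volume growth has order $3(k-1)$. This agrees with the known picture of centred monopoles of charge $k$ \cite{AH,Bi2,FKS}.
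\end{example}

\begin{example}
For a symmetric pair, $W_X$ is the restricted Weyl group. Table \ref{table:symmetric} lists it for the strictly indecomposable $\laa$-regular symmetric pairs, which are classified in \cite[Section 5.5.2]{CvP}. In each case the regular slice has real dimension $4r$, volume growth of order $3r$, and tangent cone $\R^{3r}/W_X$.
\end{example}

\begin{table}[h!]
$$\begin{array}{c|c|c|c}
\lag&\lah&r&W_X\\
\hline
\text{simple}&\text{fixed algebra of a Chevalley involution}&\rk\lag&W(\lag)\\
\mathfrak{s}\oplus\mathfrak{s}&\mathrm{diag}(\mathfrak{s})&\rk\mathfrak{s}&W(\mathfrak{s})\\
\mathfrak{sl}_{2k}&\mathfrak{sl}_k\oplus\mathfrak{sl}_k\oplus\C&k&W(B_k)\\
\mathfrak{sl}_{2k+1}&\mathfrak{sl}_{k+1}\oplus\mathfrak{sl}_k\oplus\C&k&W(B_k)\\
\mathfrak{so}_{2k}&\mathfrak{so}_{k+1}\oplus\mathfrak{so}_{k-1}&k-1&W(B_{k-1})\\
\mathfrak{e}_6&\mathfrak{sl}_6\oplus\mathfrak{sl}_2&4&W(F_4)
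\end{array}$$
\caption{Little Weyl groups of the $\laa$-regular symmetric pairs. Here $\mathfrak{s}$ is simple.}
\label{table:symmetric}
\end{table}

\begin{remark}
The factors $\overline\cR$ and $\overline\cS$ are defined as metric completions. We have not shown that they are homeomorphic to the zero fibres of $Q\to\laa/W_X$ and $\widehat S\to\laa$. We have also left open whether $W_X$ can act non-trivially on $\cS$. It acts trivially whenever $G\times_P\lap_u$ maps birationally onto the closure of $\cO$, which includes all $\laa$-regular pairs and all pairs with $G=\mathrm{SL}_k$.
\end{remark}

\end{document}
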